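\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,esint}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\bfa}{{\bf a}}
\newcommand{\bfb}{{\bf b}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\uL}{\underline L}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\title[Gradient estimates for monotone operators]{Gradient estimates for monotone operators with periodic coefficients, without homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

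\begin{document}

\begin{abstract}
We give a short proof of the Calder\'on--Zygmund estimates of Koch and Sch\"affner for quasilinear equations without strong monotonicity, and of their uniform estimates for $p$-Laplace type equations with oscillating periodic coefficients.

All of these follow from one Lipschitz estimate, obtained by comparing difference quotients of step sizes $h$ and $2h$. The argument treats all $1<p<\infty$ at once and uses no fractional Sobolev spaces, correctors or homogenized operator.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns interior gradient estimates for scalar equations
\begin{equation}\label{eq:eps}
\nabla\cdot\bfa(\tfrac x\e,\nabla u)=\nabla\cdot F\qquad\text{in a ball $B\subset\R^n$},
\end{equation}
where $\e>0$ and the field $\bfa$ is monotone with $p$-growth in the following sense.

\begin{assumption}\label{ass:1}
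Let $1<p<\infty$, $\Lambda\geq1$ and $\mu\geq0$. The Carath\'eodory function $\bfa\colon\R^n\times\R^n\to\R^n$ satisfies, for all $x,\xi,\xi_1,\xi_2\in\R^n$,
\begin{align}
\Lambda\langle\bfa(x,\xi_1)-\bfa(x,\xi_2),\xi_1-\xi_2\rangle&\geq
\begin{cases}
|\xi_1-\xi_2|^p&\text{if }p\geq2,\\
(\mu+|\xi_1|+|\xi_2|)^{p-2}|\xi_1-\xi_2|^2&\text{if }p<2,
\end{cases}\label{ass:mon}\\
|\bfa(x,\xi)|&\leq\Lambda(\mu+|\xi|)^{p-1}.\label{ass:growth}
\end{align}
\end{assumption}

The goal is the Calder\'on--Zygmund estimate
\begin{equation}\label{est:CZ}
\|\mu+|\nabla u|\|_{\uL^q(\frac12B)}\leq C\Bigl(\|\mu+|\nabla u|\|_{\uL^p(B)}+\|F\|_{\uL^{\frac q{p-1}}(B)}^{\frac1{p-1}}\Bigr),\qquad p\leq q<\infty,
\end{equation}
where underlined norms are averaged, and where $C$ should not depend on $\e$ when $\bfa$ is periodic in $x$. For the $p$-Laplacian, such estimates are due to Iwaniec \cite{Iw} and DiBenedetto and Manfredi \cite{DM}. Uniformity in $\e$ was obtained by Avellaneda and Lin \cite{AL87,AL91} for linear equations, and by Armstrong and Daniel \cite{AD} for nonlinear equations with $p=2$ and random coefficients.

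For $p\neq2$ the usual strategy, which borrows regularity from the homogenized equation, meets an obstacle. Suppose that $\bfa$ has the full structure of the $p$-Laplacian, that is, $\bfa(x,0)=0$ and
\begin{equation}\label{ass:strong}
\begin{aligned}
|\bfa(x,\xi_1)-\bfa(x,\xi_2)|&\leq\Lambda(\mu+|\xi_1|+|\xi_2|)^{p-2}|\xi_1-\xi_2|,\\
\Lambda\langle\bfa(x,\xi_1)-\bfa(x,\xi_2),\xi_1-\xi_2\rangle&\geq(\mu+|\xi_1|+|\xi_2|)^{p-2}|\xi_1-\xi_2|^2.
\end{aligned}
\end{equation}
These conditions imply Assumption~\ref{ass:1}, but they are not known to pass to the homogenized operator. For this reason the results of \cite{WXZ} are conditional; see also \cite{CG}. Koch and Sch\"affner \cite{KS} removed the obstacle in two stages. First they proved \eqref{est:CZ} for $\e=1$ under Assumption~\ref{ass:1}, by a Moser iteration in Besov spaces in the manner of \cite{Do,BLS}. Then they transferred this to small $\e$ through correctors, flux correctors, Meyers estimates and a quantitative two-scale expansion. Their uniform Lipschitz estimate requires in addition a second expansion, an excess decay iteration and the theory of non-uniformly elliptic equations.

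\smallskip

We replace these arguments by a single one. If $\bfa$ is invariant under translation by $he$, where $e$ is a coordinate vector, then $w=(u(\cdot+he)-u)/h$ is a multiple of the difference of two solutions of the same equation. Let $L$ bound the difference quotients of step $2h$. Then
\[
w(x)+w(x+he)\leq2L,
\]
so wherever $w$ exceeds $L$, it falls below $L$ within distance $h$. Monotonicity makes such rapid oscillation expensive, and an energy estimate on a ball of radius $Sh$ gives $w\leq(1+cS^{-\theta})L$ at its center. With $S=h^{-1/2}$, both the errors and the radii are summable over dyadic $h$, and a Lipschitz bound follows. For autonomous equations we may let $h\to0$. For periodic equations we stop at $h=\e$.

\subsection{Main results}

Continuity in $x$ is expressed by a nondecreasing function $\omega\colon[0,\infty)\to[0,\infty)$ with $\omega(0+)=0$ such that
\begin{equation}\label{ass:x}
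|\bfa(x,\xi)-\bfa(y,\xi)|\leq\omega(|x-y|)(\mu+|\xi|)^{p-1}\qquad\text{for all }x,y,\xi\in\R^n.
\end{equation}
This is implied by the condition in \cite{KS}, which has $(\mu+|\xi|)^{p-2}|\xi|$ on the right. The first result is \cite[Theorem~1.1]{KS}.

\begin{theorem}\label{T1}
Let $\bfa$ satisfy Assumption~\ref{ass:1} and \eqref{ass:x}, and let $q\in[p,\infty)$ and $R_0>0$. Let $B$ be a ball of radius $R\leq R_0$, let $F\in L^{p'}(B,\R^n)$, and let $u\in W^{1,p}(B)$ be a weak solution of
\begin{equation}\label{eq:F}
\nabla\cdot\bfa(x,\nabla u)=\nabla\cdot F\qquad\text{in }B.
\end{equation}
Then \eqref{est:CZ} holds with $C=C(\Lambda,n,p,q,\omega,R_0)$.
\end{theorem}

The second result contains \cite[Theorem~1.2]{KS}, where \eqref{ass:strong} is assumed.

\begin{theorem}\label{T2}
Let $\bfa$ be $\Z^n$-periodic in $x$ and satisfy Assumption~\ref{ass:1} and \eqref{ass:x}, and let $q\in[p,\infty)$. For every $\e>0$, every ball $B$ and every $F\in L^{p'}(B,\R^n)$, each weak solution $u\in W^{1,p}(B)$ of \eqref{eq:eps} satisfies \eqref{est:CZ} with $C=C(\Lambda,n,p,q,\omega)$.
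\end{theorem}

The same argument yields uniform Lipschitz estimates, including the degenerate and singular case $\mu=0$, which is left out of \cite[Theorem~1.3]{KS}.

\begin{theorem}\label{T3}
Let $\bfa$ be $\Z^n$-periodic in $x$ and satisfy Assumption~\ref{ass:1} and \eqref{ass:x} with $\omega(t)=\Lambda t^\gamma$ for some $\gamma>0$. There is $C=C(\gamma,\Lambda,n,p)$ such that each weak solution $u\in W^{1,p}(B)$ of \eqref{eq:eps} with $F\equiv0$ satisfies
\begin{equation}\label{est:Lip}
\|\mu+|\nabla u|\|_{L^\infty(\frac12B)}\leq C\|\mu+|\nabla u|\|_{\uL^p(B)}.
\end{equation}
\end{theorem}

In Section~\ref{sec:unif} we deduce \cite[Theorem~1.3]{KS} from this, with a constant that is independent of the size of the solution. For autonomous fields, \eqref{est:Lip} was known in special cases; see \cite{FFM} for minimizers under the classical convexity condition, and \cite{BBLV,LOS} for orthotropic equations. We have not found it in the literature under Assumption~\ref{ass:1} alone.

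Apart from basic real analysis, the proofs quote two textbook facts: De Giorgi's estimates for equations with measurable coefficients (Proposition~\ref{P:DG}), and the solvability of the Dirichlet problem for monotone operators. Neither gives any integrability of $\nabla u$ beyond $L^p$.

Several ideas are borrowed. Testing the equation for finite differences of $u$ is also the starting point of \cite{KS}. Lattice differences were used for linear periodic equations by Moser and Struwe \cite{MS}, and the absorption in Lemma~\ref{L:osc} is in the spirit of Moser \cite{Mo}. The proof of Lemma~\ref{L:half}, which is the new ingredient, combines De Giorgi's level sets with the localization by penalty familiar from viscosity solutions \cite{IL}. The passage from homogeneous to inhomogeneous equations follows Caffarelli and Peral \cite{CP}, as it does in \cite{KS}; we prove the version that we need.

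\section{Notation and preliminary results}

We write $B_r(x)$ for an open ball, $B_r=B_r(0)$, and $tB$ for the ball concentric with $B$ with $t$ times its radius. We set $\|f\|_{\uL^p(U)}=(\fint_U|f|^p)^{1/p}$ and
\[
s:=\max\{p,2\}.
\]
Unless stated otherwise, $c,c_0,c_1,\dots$ and the constants hidden in $\lesssim$ depend only on $\Lambda$, $n$ and $p$. No constant depends on $\mu$. For $r>0$ and $K\neq0$, the substitution
\begin{equation}\label{scaling}
u\to\frac{u(x_0+r\,\cdot)}{rK},\qquad\bfa(x,\xi)\to\frac{\bfa(x_0+rx,K\xi)}{|K|^{p-2}K},\qquad\mu\to\frac\mu{|K|}
\end{equation}
preserves Assumption~\ref{ass:1} and maps solutions of
\begin{equation}\label{eq:0}
\nabla\cdot\bfa(x,\nabla u)=0
\end{equation}
to solutions.

Monotonicity enters in two ways. First, \eqref{ass:mon} with $\xi_2=0$, \eqref{ass:growth} and Young's inequality give
\begin{equation}\label{coercive}
|\xi|^p\leq c\langle\bfa(x,\xi),\xi\rangle+c\mu^p.
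\end{equation}
Second, let $\xi_1,\xi_2\in L^p(U,\R^n)$ and $\mu+|\xi_1|+|\xi_2|\leq G\in L^p(U)$. By \eqref{ass:mon} we have pointwise $|\xi_1-\xi_2|^s\leq\Lambda G^{s-p}\langle\bfa(x,\xi_1)-\bfa(x,\xi_2),\xi_1-\xi_2\rangle$, and so by H\"older's inequality
\begin{equation}\label{mon:int}
\|\xi_1-\xi_2\|_{L^p(U)}^s\leq\Lambda\|G\|_{L^p(U)}^{s-p}\int_U\langle\bfa(x,\xi_1)-\bfa(x,\xi_2),\xi_1-\xi_2\rangle\dx.
\end{equation}
The same holds with averaged norms and integrals.

\subsection{De Giorgi's estimates}
The next statement collects the Caccioppoli inequality, local boundedness (combined with Poincar\'e's inequality) and H\"older continuity; see \cite[Chapters~6 and~7]{Gi} or \cite[Chapter~4]{LU}. It uses only \eqref{ass:growth} and \eqref{coercive}. The dependence on $r$ and $\mu$ is dictated by \eqref{scaling}.

\begin{proposition}\label{P:DG}
Let $\bfa$ satisfy Assumption~\ref{ass:1}, and let $u\in W^{1,p}(B)$ solve \eqref{eq:0} in a ball $B$ of radius $r$. Then $u$ is continuous in $B$, and there is $\alpha=\alpha(\Lambda,n,p)\in(0,1)$ such that
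\begin{align}
\|\nabla u\|_{\uL^p(\frac12B)}&\leq c\bigl(\mu+r^{-1}\osc_Bu\bigr),\label{DG:cacc}\\
\osc_{\frac12B}u&\leq cr\|\mu+|\nabla u|\|_{\uL^p(B)},\label{DG:bdd}\\
\osc_{tB}u&\leq ct^\alpha\bigl(\mu r+\osc_Bu\bigr)\qquad\text{for }0<t\leq1.\label{DG:holder}
\end{align}
\end{proposition}

\subsection{Energy estimates}
The following comparison is standard.

\begin{lemma}\label{L:comp}
Let $\bfa$ and $\bfb$ satisfy Assumption~\ref{ass:1} with the same constants, and let $\kappa\in(0,1]$ be such that
\begin{equation}\label{ass:close}
|\bfa(x,\xi)-\bfb(x,\xi)|\leq\kappa(\mu+|\xi|)^{p-1}\qquad\text{for }x\in B,\ \xi\in\R^n.
\end{equation}
If $u\in W^{1,p}(B)$ solves \eqref{eq:F}, then there is a solution $v\in u+W_0^{1,p}(B)$ of $\nabla\cdot\bfb(x,\nabla v)=0$, and with $E:=\|\mu+|\nabla u|\|_{\uL^p(B)}$ we have
\begin{equation}\label{est:comp}
\|\mu+|\nabla v|\|_{\uL^p(B)}\leq cE,\qquad\fint_B|\nabla u-\nabla v|^p\dx\leq c\kappa^{\frac ps}E^p+C_\kappa\fint_B|F|^{p'}\dx,
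\end{equation}
where $C_\kappa=C_\kappa(\kappa,\Lambda,n,p)$.
\end{lemma}

\begin{proof}
Existence follows from the Browder--Minty theorem \cite[Chapter~26]{Ze}. Testing with $u-v$ gives $\int_B\langle\bfb(x,\nabla v),\nabla v\rangle=\int_B\langle\bfb(x,\nabla v),\nabla u\rangle$. The first estimate now follows from \eqref{coercive}, \eqref{ass:growth} and Young's inequality. By \eqref{mon:int} for $\bfb$, the two equations and the first estimate,
\begin{align*}
\|\nabla u-\nabla v\|_{\uL^p(B)}^s&\lesssim E^{s-p}\fint_B\langle\bfb(x,\nabla u)-\bfa(x,\nabla u)+F,\nabla u-\nabla v\rangle\dx\\
&\lesssim\kappa E^s+E^{s-p+1}\|F\|_{\uL^{p'}(B)}\leq2\kappa E^s+C_\kappa\|F\|_{\uL^{p'}(B)}^{\frac s{p-1}}.
\end{align*}
Raise this to the power $p/s$.
\end{proof}

\section{Lipschitz estimates from finite differences}\label{sec:lip}

Throughout this section $\bfa$ satisfies Assumption~\ref{ass:1}. The main result of the section requires only approximate invariance under dyadic translations in the coordinate directions.

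\begin{theorem}\label{T:lip}
Let $\gamma\in(0,\frac12]$ and $0<r\leq R$. Suppose that for every $h\in\{r,2r,4r,\dots\}$ with $h\leq R$,
\begin{equation}\label{ass:transl}
|\bfa(x+he_i,\xi)-\bfa(x,\xi)|\leq\Lambda(h/R)^\gamma(\mu+|\xi|)^{p-1}\qquad\text{for }x,\xi\in\R^n,\ 1\leq i\leq n.
\end{equation}
If $u\in W^{1,p}(B_R(x_0))$ solves \eqref{eq:0}, then with $C=C(\gamma,\Lambda,n,p)$,
\begin{equation}\label{est:rR}
\|\mu+|\nabla u|\|_{\uL^p(B_r(x_0))}\leq C\|\mu+|\nabla u|\|_{\uL^p(B_R(x_0))}.
\end{equation}
\end{theorem}

Before proving it, we record the two cases in which the left-hand side of \eqref{ass:transl} vanishes. These are all that Theorems~\ref{T1} and~\ref{T2} require.

\begin{corollary}\label{C:lip}
Let $u\in W^{1,p}(B)$ solve \eqref{eq:0} in $B=B_R(x_0)$. The following hold with $C=C(\Lambda,n,p)$.
\begin{enumerate}
\item[(i)] If $\bfa$ is independent of $x$, then $u$ satisfies \eqref{est:Lip}.
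\item[(ii)] If $\bfa$ is $\e\Z^n$-periodic in $x$, then $u$ satisfies \eqref{est:rR} for all $r\in[\e,R]$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), apply Theorem~\ref{T:lip} on $B_{R/2}(y)$, where $y\in\frac12B$ is a Lebesgue point of $(\mu+|\nabla u|)^p$, and let $r\to0$. For (ii), choose $r'\in\e\Z\cap[r,2r]$. If $r'\leq R$, apply Theorem~\ref{T:lip} with $r'$ in place of $r$. Otherwise $r>R/2$ and \eqref{est:rR} is trivial.
\end{proof}

\subsection{Auxiliary results}
For a bounded solution $u$ in a ball $B$ and $h>0$, define
\[
L(h,B):=\max\Bigl\{\mu,\ \sup\Bigl\{\frac{|u(x+he_i)-u(x)|}h\ :\ 1\leq i\leq n,\ \ x,\,x+he_i\in B\Bigr\}\Bigr\}.
\]
For an arbitrary function, this quantity says nothing about what happens inside a cell of size $h$. For a solution, it controls that as well.

\begin{lemma}\label{L:osc}
There is an integer $N=N(\Lambda,n,p)\geq2$ such that every bounded solution $u\in W^{1,p}(B)$ of \eqref{eq:0} in $B=B_{Nh}(x_0)$ satisfies
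\[
\osc_Bu\leq c\,hL(h,B).
\]
\end{lemma}

\begin{proof}
By scaling, let $x_0=0$ and $h=1$. Put $L=L(1,B)$ and $Q=[-\frac12,\frac12]^n\subset B_{\sqrt n}$. By \eqref{DG:holder} we can fix $N$ so large that $Q\subset B$ and $\osc_Qu\leq\frac12(N\mu+\osc_Bu)$. Any point of $B$ can be moved into $Q$ by at most $nN$ steps $\pm e_i$, each of which decreases the modulus of one coordinate and hence stays in $B$. Therefore
\[
\osc_Bu\leq\osc_Qu+2nNL\leq\tfrac12\osc_Bu+(2n+\tfrac12)NL.\qedhere
\]
\end{proof}

The next lemma shows that halving the step size costs only a factor close to $1$.

\begin{lemma}\label{L:half}
There are $\theta>0$ and $S_0\geq1$, depending only on $\Lambda,n,p$, with the following property. Let $h>0$, $S\geq S_0$ and $e\in\{e_1,\dots,e_n\}$, and suppose that
\begin{equation}\label{ass:defect}
|\bfa(x+he,\xi)-\bfa(x,\xi)|\leq\Lambda S^{-1}(\mu+|\xi|)^{p-1}\qquad\text{for }x,\xi\in\R^n.
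\end{equation}
Then every bounded solution $u\in W^{1,p}(B)$ of \eqref{eq:0} in $B=B_{2Sh}(x_0)$ satisfies
\[
\frac{|u(x_0+he)-u(x_0)|}h\leq(1+cS^{-\theta})\,L(2h,B).
\]
\end{lemma}

\begin{proof}
We use \eqref{scaling} with $r=h$ and with $K$ of either sign such that $|K|>L(2h,B)$. This reduces the lemma to the following claim: if $x_0=0$, $h=1$ and $L(2,B)\leq1$, then
\[
w:=u(\cdot+e)-u\qquad\text{satisfies}\qquad w(0)\leq1+cS^{-\theta}.
\]
We assume $S\geq2N+2$. The normalization gives $\mu\leq1$ and
\begin{equation}\label{key}
w(x)+w(x+e)=u(x+2e)-u(x)\leq2\qquad\text{for }x\in B_S.
\end{equation}

\step 1 Localization. For $x\in B_{S+1}$, Lemma~\ref{L:osc} with step size $2$ gives $\osc_{B_{2N}(x)}u\lesssim1$. Set
\[
\xi_1:=\nabla u(\cdot+e),\qquad\xi_2:=\nabla u,\qquad G:=1+|\xi_1|+|\xi_2|.
\]
By \eqref{DG:cacc} and \eqref{DG:holder} there is $c_0$ such that for all $x\in B_S$ and $\rho\in(0,1]$,
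\begin{equation}\label{unit}
|w(x)|\leq c_0,\qquad\osc_{B_\rho(x)}w\leq c_0\rho^\alpha,\qquad\int_{B_1(x)}G^p\dy\leq c_0.
\end{equation}
On $B_S$ define $\varphi(x):=2c_0|x|/S$ and $g:=w-1-\varphi$. For $k\geq0$ let
\[
A_k:=\{x\in B_S:g(x)>k\},\qquad g_k:=(g-k)_+,\qquad m(k):=|A_k+B_1|.
\]
By \eqref{unit} we have $A_k\subset B_{S/2}$. Hence $g_k$, extended by zero, belongs to $W^{1,p}(\R^n)$ and has compact support in $B_S$. Also $A_k+B_1\subset B_S$, so Fubini's theorem and \eqref{unit} give
\begin{equation}\label{Gm}
\int_{A_k}G^p\dy=\frac1{|B_1|}\int_{A_k+B_1}\int_{A_k\cap B_1(x)}G^p\dy\dx\lesssim m(k).
\end{equation}

\step 2 An upper bound. We show that
\begin{equation}\label{upper}
\int_{\R^n}|\nabla g_k|\dx\lesssim S^{-\frac1s}m(k).
\end{equation}
Testing the equations for $u(\cdot+e)$ and $u$ with $g_k$ gives
\[
\int_{A_k}\langle\bfa(x+e,\xi_1),\nabla g\rangle\dx=0=\int_{A_k}\langle\bfa(x,\xi_2),\nabla g\rangle\dx.
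\]
Since $\xi_1-\xi_2=\nabla g+\nabla\varphi$, it follows that
\begin{align*}
&\int_{A_k}\langle\bfa(x,\xi_1)-\bfa(x,\xi_2),\xi_1-\xi_2\rangle\dx\\
&\qquad=\int_{A_k}\langle\bfa(x,\xi_1)-\bfa(x,\xi_2),\nabla\varphi\rangle+\langle\bfa(x,\xi_1)-\bfa(x+e,\xi_1),\nabla g\rangle\dx\lesssim S^{-1}\int_{A_k}G^p\dx.
\end{align*}
Here we used \eqref{ass:growth}, \eqref{ass:defect}, $|\nabla\varphi|\lesssim S^{-1}$, $|\nabla g|\lesssim G$ and $G\geq1$. By \eqref{mon:int} and \eqref{Gm} we get $\|\xi_1-\xi_2\|_{L^p(A_k)}\lesssim S^{-1/s}m(k)^{1/p}$. Now \eqref{upper} follows from H\"older's inequality, $|\nabla\varphi|\lesssim S^{-1}$ and $|A_k|\leq m(k)$.

\step 3 A lower bound. We show that for $t\in(0,1]$,
\begin{equation}\label{lower}
t^{1+\frac n\alpha}\,m(k+t)\lesssim\int_{\R^n}|\nabla g_k|\dx.
\end{equation}
Let $x\in A_{k+t}$. By \eqref{unit} we have $g>k+\frac t2$ on $B_\rho(x)$, where $\rho=c_1t^{1/\alpha}$ and $c_1\in(0,1]$ is small. For $y\in B_\rho(x)$ this gives $g_k(y)>\frac t2$ and $w(y)>1$. Then $w(y+e)<1$ by \eqref{key}, and so $g_k(y+e)=0$. Thus
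\[
D:=|g_k(\cdot+e)-g_k|>\tfrac t2\qquad\text{on }B_\rho(x).
\]
For every $z\in A_{k+t}+B_1$, the ball $B_2(z)$ contains such a ball $B_\rho(x)$, so that $\int_{B_2(z)}D\gtrsim t^{1+n/\alpha}$. Integrating in $z$, we obtain
\[
t^{1+\frac n\alpha}\,m(k+t)\lesssim\int_{\R^n}D\dx\leq\int_{\R^n}|\nabla g_k|\dx.
\]

\step 4 Conclusion. Define $\theta$ by $\theta(1+\frac n\alpha)=\frac1{2s}$ and take $t=S^{-\theta}$. By \eqref{upper} and \eqref{lower},
\[
m(k+t)\leq c_2S^{-\frac1{2s}}m(k)\qquad\text{for all }k\geq0.
\]
Apply this $\ell:=\lceil2s(n+1)\rceil$ times, starting from $m(0)\leq S^n|B_1|$. We obtain $m(\ell t)\leq c_2^\ell S^{-1}|B_1|$, which is less than $|B_1|$ if $S_0>c_2^\ell$. But $m(k)\geq|B_1|$ whenever $A_k\neq\emptyset$. Hence $A_{\ell t}=\emptyset$, and in particular $w(0)-1=g(0)\leq\ell S^{-\theta}$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:lip}}
\begin{proof}
Here constants may also depend on $\gamma$. By scaling, let $x_0=0$ and $R=1$, and put $E:=\|\mu+|\nabla u|\|_{\uL^p(B_1)}$. Fix $h_*=h_*(\gamma,\Lambda,n,p)>0$ so small that
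\[
h_*^{-\gamma}\geq S_0,\qquad Nh_*\leq\tfrac14,\qquad2\sum_{j=0}^\infty(2^{-j}h_*)^{1-\gamma}\leq\tfrac14.
\]
If $r>h_*$, then \eqref{est:rR} is trivial. Otherwise let $h_j:=2^jr$, and let $J\geq0$ be the index with $h_J\in(h_*/2,h_*]$. Define $\rho_0:=\frac14$ and $\rho_{j+1}:=\rho_j+2h_j^{1-\gamma}$, so that $\rho_J\leq\frac12$. By \eqref{DG:bdd}, $u$ is bounded in $B_{1/2}$ and
\[
L(h_J,B_{\rho_J})\leq\mu+2h_*^{-1}\osc_{B_{1/2}}u\lesssim E.
\]
For $j<J$, apply Lemma~\ref{L:half} with $h=h_j$ and $S=h_j^{-\gamma}$ at every point of $B_{\rho_j}$ and in every coordinate direction. This gives
\[
L(h_j,B_{\rho_j})\leq(1+ch_j^{\gamma\theta})\,L(h_{j+1},B_{\rho_{j+1}}).
\]
Since $\sum_{j<J}h_j^{\gamma\theta}\lesssim1$, the product of these factors is bounded, and so $L(r,B_{1/4})\lesssim E$. Finally, $B_{2r}\subset B_{Nr}\subset B_{1/4}$, and \eqref{DG:cacc} and Lemma~\ref{L:osc} yield
\[
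\|\mu+|\nabla u|\|_{\uL^p(B_r)}\lesssim\mu+r^{-1}\osc_{B_{Nr}}u\lesssim L(r,B_{1/4})\lesssim E.\qedhere
\]
\end{proof}

\section{Calder\'on--Zygmund estimates and proof of Theorems~\ref{T1} and~\ref{T2}}

Both theorems follow from Corollary~\ref{C:lip} and one perturbation statement. Since \eqref{est:CZ} is trivial for $q=p$, we assume $q>p$ and $F\in L^{q/(p-1)}(B,\R^n)$.

\begin{proposition}\label{P:CZ}
For $q\in(p,\infty)$ and $A\geq1$ there are $\kappa\in(0,1]$ and $C$, depending only on $A,\Lambda,n,p,q$, with the following property. Let $\bfa$ and $\bfb$ satisfy Assumption~\ref{ass:1} with the same constants, and let \eqref{ass:close} hold in a ball $B$. Suppose that for every ball $B'\subset B$, every solution $v\in W^{1,p}(B')$ of $\nabla\cdot\bfb(x,\nabla v)=0$ satisfies
\begin{equation}\label{RH}
\|\mu+|\nabla v|\|_{\uL^{2q}(\frac12B')}\leq A\|\mu+|\nabla v|\|_{\uL^p(B')}.
\end{equation}
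Then every solution $u\in W^{1,p}(B)$ of \eqref{eq:F} satisfies \eqref{est:CZ}.
\end{proposition}

We first derive the two theorems.

\begin{proof}[Proof of Theorem~\ref{T1}]
By Corollary~\ref{C:lip}(i), each frozen field $\bfb=\bfa(y,\cdot)$ satisfies \eqref{RH} with $A=A(\Lambda,n,p)$. Let $\kappa$ be given by Proposition~\ref{P:CZ}. Choose $r_0>0$ with $\omega(r_0)\leq\kappa$, and let $r:=\min\{r_0,R/2\}$. The proposition gives \eqref{est:CZ} on $B_r(y)\subset B$ for every $y\in\frac12B$. At most $c(R/r)^n$ of the balls $B_{r/2}(y)$ are needed to cover $\frac12B$, and $R/r\leq\max\{2,R_0/r_0\}$. Summing over this cover proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We apply Proposition~\ref{P:CZ} with both fields equal to $\bfa(\frac\cdot\e,\cdot)$. It suffices to verify \eqref{RH} with $A=A(\Lambda,n,p,q,\omega)$, and in this proof constants may depend on these quantities. Let $v$ solve $\nabla\cdot\bfa(\frac x\e,\nabla v)=0$ in a ball $B'$ of radius $r$.

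If $r\leq2\e$, rescale by $\e$. Then \eqref{RH} is Theorem~\ref{T1} with $R_0=2$, $F\equiv0$ and exponent $2q$.

If $r>2\e$, let $y\in\frac12B'$. The previous case on $B_\e(y)$ and Corollary~\ref{C:lip}(ii) on $B_{r/2}(y)$ give
\[
\|\mu+|\nabla v|\|_{\uL^{2q}(B_{\e/2}(y))}\lesssim\|\mu+|\nabla v|\|_{\uL^p(B_\e(y))}\lesssim\|\mu+|\nabla v|\|_{\uL^p(B')}.
\]
Covering $\frac12B'$ by at most $c(r/\e)^n$ balls $B_{\e/2}(y)$ yields \eqref{RH}.
\end{proof}

Proposition~\ref{P:CZ} rests on the real variable lemma of Caffarelli and Peral \cite{CP}, in a form close to that of \cite[Chapter~4]{Sh}. We prove it by an exit time argument of the kind used in \cite{AM}.

\begin{lemma}\label{L:CP}
For $t>1$ and $M\geq1$ there are $\delta\in(0,1]$ and $C$, depending only on $M,n,t$, with the following property. Let $f\in L^1(B)$ and $g\in L^t(B)$ be nonnegative. Suppose that for every ball $B'$ with $2B'\subset B$ there is a function $f_{B'}\geq0$ with
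\[
\|f_{B'}\|_{\uL^{2t}(B')}\leq M\fint_{2B'}f,\qquad\fint_{B'}(f-f_{B'})_+\leq\fint_{2B'}(\delta f+g).
\]
Then $\|f\|_{\uL^t(\frac12B)}\leq C(\|f\|_{\uL^1(B)}+\|g\|_{\uL^t(B)})$.
\end{lemma}

\begin{proof}
In this proof $c$ depends only on $n$ and $t$. Let $B=B_1$ and $d(x):=1-|x|$, and set
\[
\Phi:=d^nf,\qquad\Psi:=\delta^{-1}d^ng,\qquad\lambda_0:=30^n\fint_B(f+\delta^{-1}g).
\]

\step 1 Exit times. On $B_{d(x)/2}(x)$ we have $\frac12d(x)\leq d\leq\frac32d(x)$. Hence $\fint_{B_r(x)}(\Phi+\Psi)\leq\lambda_0$ whenever $d(x)/20\leq r\leq d(x)/2$. Fix $\lambda>\lambda_0$. For almost every $x$ with $\Phi(x)>\lambda$ there is then a largest $r\leq d(x)/2$ for which this average equals $\lambda$, and it satisfies $r<d(x)/20$. By Vitali's lemma we may select disjoint balls $U_i$ of this type such that the balls $5U_i$ cover almost all of $\{\Phi>\lambda\}$. They satisfy
\[
\fint_{U_i}(\Phi+\Psi)=\lambda,\qquad\fint_{10U_i}(\Phi+\Psi)\leq\lambda,\qquad\sup_{10U_i}d\leq3\inf_{10U_i}d.
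\]
Consequently, for $\Phi_i:=d^nf_{5U_i}$ the hypothesis gives
\begin{equation}\label{Phii}
\|\Phi_i\|_{\uL^{2t}(5U_i)}\leq3^nM\lambda,\qquad\fint_{5U_i}(\Phi-\Phi_i)_+\leq3^n\delta\lambda.
\end{equation}

\step 2 Level sets. Let $K\geq1$. At a point of $5U_i\cap\{\Phi>2K\lambda\}$, either $\Phi_i\leq\Phi/2$ or $\Phi_i>\Phi/2>K\lambda$. In both cases $\Phi\leq2(\Phi-\Phi_i)_++2(K\lambda)^{1-2t}\Phi_i^{2t}$. With $\eta:=\delta+M^{2t}K^{1-2t}$, we deduce from \eqref{Phii} that
\[
\int_{\{\Phi>2K\lambda\}}\Phi\leq c\eta\sum_i\lambda|U_i|\leq2c\eta\Bigl(\int_{\{\Phi>\lambda/4\}}\Phi+\int_{\{\Psi>\lambda/4\}}\Psi\Bigr).
\]
The last inequality holds because $\lambda|U_i|=\int_{U_i}(\Phi+\Psi)$, and the values of $\Phi$ and $\Psi$ not exceeding $\lambda/4$ contribute at most half of this integral.

\step 3 Conclusion. For $T>\lambda_0$ let $I_T:=\int_B\Phi\min\{\Phi/(2K),T\}^{t-1}$, which is finite. Multiply the last estimate by $(t-1)\lambda^{t-2}$ and integrate over $\lambda\in(\lambda_0,T)$. Since $\min\{4\Phi,T\}\leq8K\min\{\Phi/(2K),T\}$, we obtain
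\[
I_T\leq\lambda_0^{t-1}\int_B\Phi+c\eta K^{t-1}I_T+c\eta\int_B\Psi^t.
\]
Now $\eta K^{t-1}=\delta K^{t-1}+M^{2t}K^{-t}$. Choose first $K$ large and then $\delta$ small, so that $c\eta K^{t-1}\leq\frac12$. Absorbing $I_T$ and letting $T\to\infty$ proves the lemma, since $d\geq\frac12$ on $\frac12B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:CZ}]
Let $t:=q/p$ and $f:=(\mu+|\nabla u|)^p$. Given a ball with $2B'\subset B$, let $v$ be the function provided by Lemma~\ref{L:comp} on $2B'$, and set $f_{B'}:=2^p(\mu+|\nabla v|)^p$. Then $(f-f_{B'})_+\leq2^p|\nabla u-\nabla v|^p$. Hence \eqref{RH} and \eqref{est:comp} give
\[
\|f_{B'}\|_{\uL^{2t}(B')}\leq cA^p\fint_{2B'}f,\qquad\fint_{B'}(f-f_{B'})_+\leq\fint_{2B'}\bigl(c\kappa^{\frac ps}f+cC_\kappa|F|^{p'}\bigr).
\]
Take $\delta$ from Lemma~\ref{L:CP} with $M=cA^p$, and choose $\kappa$ with $c\kappa^{p/s}\leq\delta$. The lemma with $g=cC_\kappa|F|^{p'}$ gives \eqref{est:CZ} after taking $p$-th roots.
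\end{proof}

\section{Uniform Lipschitz estimates}\label{sec:unif}

In this section constants may also depend on $\gamma$.

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $R$ be the radius of $B$, let $\rho:=\min\{\e,R/2\}$, and let $y\in\frac12B$ be a Lebesgue point of $(\mu+|\nabla u|)^p$. For $h\leq\rho$ we have $(h/\e)^\gamma\leq(h/\rho)^{\min\{\gamma,1/2\}}$. So Theorem~\ref{T:lip} applies to $\bfa(\frac\cdot\e,\cdot)$ on $B_\rho(y)$ for every $r\leq\rho$. Letting $r\to0$, we find
\[
\mu+|\nabla u(y)|\lesssim\|\mu+|\nabla u|\|_{\uL^p(B_\rho(y))}\lesssim\|\mu+|\nabla u|\|_{\uL^p(B)}.
\]
The second inequality is trivial if $\rho=R/2$. Otherwise it follows from Corollary~\ref{C:lip}(ii) on $B_{R/2}(y)$.
\end{proof}

For $\mu=1$, the estimate in \cite[Theorem~1.3]{KS} is stated in terms of $V_p(z):=(1+|z|)^{\frac{p-2}2}z$, which carries extra information when the gradient is small. We recover it by applying Theorem~\ref{T3} twice.

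\begin{corollary}
Let $\bfa$ be $\Z^n$-periodic in $x$, with $\bfa(x,0)=0$. Suppose that \eqref{ass:strong} holds with $\mu=1$, and that $|\bfa(x,\xi)-\bfa(y,\xi)|\leq\Lambda|x-y|^\gamma(1+|\xi|)^{p-2}|\xi|$ for some $\gamma>0$ and all $x,y,\xi$. Then each weak solution $u\in W^{1,p}(B)$ of \eqref{eq:eps} with $F\equiv0$ satisfies
\[
\|V_p(\nabla u)\|_{L^\infty(\frac12B)}^2\leq C(\gamma,\Lambda,n,p)\fint_B|V_p(\nabla u)|^2\dx.
\]
\end{corollary}

\begin{proof}
Let $E:=\fint_B|V_p(\nabla u)|^2$, and note that $|V_p(z)|^2\leq(1+|z|)^p\lesssim1+|V_p(z)|^2$. Theorem~\ref{T3} on the balls $B_{R/4}(y)$, $y\in\frac34B$, where $R$ is the radius of $B$, gives $(1+|\nabla u|)^p\lesssim1+E$ in $\frac34B$. This proves the claim if $E\geq1$.

If $E<1$, then $|\nabla u|\leq T$ in $\frac34B$ for some $T=T(\gamma,\Lambda,n,p)\geq1$. Fix a cut-off function $\chi\in C_c^\infty(B_{3T})$ with $\chi=1$ on $B_{2T}$, and set
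\[
\tilde\bfa(x,\xi):=\chi(\xi)\bfa(x,\xi)+K\bigl(1-T/|\xi|\bigr)_+\xi.
\]
Both terms are Lipschitz in $\xi$ and vanish at $\xi=0$. Consider their $\xi$-derivatives as quadratic forms. By \eqref{ass:strong}, the derivative of the first term is bounded by some $c$ almost everywhere, and is at least $c^{-1}$ almost everywhere in $B_{2T}$. The derivative of the second term is nonnegative, and is at least $K/2$ outside $B_{2T}$. Thus, for $K=2c+2$, the field $\tilde\bfa$ satisfies Assumption~\ref{ass:1} with $p=2$, $\mu=0$ and a constant depending only on $\gamma,\Lambda,n,p$. It is also periodic, and $|\tilde\bfa(x,\xi)-\tilde\bfa(y,\xi)|\lesssim|x-y|^\gamma|\xi|$.

Since $\tilde\bfa=\bfa$ for $|\xi|\leq T$, the function $u$ solves $\nabla\cdot\tilde\bfa(\frac x\e,\nabla u)=0$ in $\frac34B$. Theorem~\ref{T3} for $\tilde\bfa$ on the balls $B_{R/4}(y)$, $y\in\frac12B$, gives $\|\nabla u\|_{L^\infty(\frac12B)}\lesssim\|\nabla u\|_{\uL^2(\frac34B)}$. The claim follows because $|V_p(z)|$ and $|z|$ are comparable for $|z|\leq T$.
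\end{proof}

\end{document}
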